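# Potential theory on calibrated manifolds: restriction without minimality, approximation without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved that φ-plurisubharmonic functions are subharmonic on calibrated submanifolds. Their proof compares the ambient and intrinsic Hessians and uses the minimality of calibrated submanifolds. We obtain the theorem by applying $d$ to a pointwise first-order identity, using neither Hessians nor minimality. We also give a short, complete proof of their theorem on strictly φ-convex neighbourhoods of φ-free submanifolds, in which two explicit formulas replace the appeal to duality with positive currents.

## 1. Introduction

### Definitions

All manifolds, forms and functions are smooth unless stated otherwise. A *calibration* on a Riemannian manifold $X$ is a closed $p$-form $\phi$ with $\phi(\xi)\le 1$ for every unit simple $p$-vector $\xi$. If $\phi(\xi)=1$, then $\xi$ is a *φ-plane*. A *φ-submanifold* is an oriented $p$-dimensional submanifold $M$ with $\phi|_M=\mathrm{vol}_M$. The calibration is *integrable* if every φ-plane is the oriented tangent plane of some φ-submanifold.

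Following [HL1, Definitions 1.1, 1.2 and Remark 1.3], put

$$d^\phi f=\iota_{\nabla f}\phi,\qquad \mathcal H f=dd^\phi f-\nabla_{\nabla f}\phi .$$

A function $f$ is *φ-plurisubharmonic* (psh) if $\mathcal Hf(\xi)\ge0$ for all φ-planes $\xi$. It is *strict* on a set if $\mathcal Hf(\xi)>0$ for all φ-planes at points of that set. The psh functions on an open set $U$ form the cone $\mathrm{PSH}(U)$. Harvey and Lawson also define $\mathcal H$ through the Riemannian Hessian; Section 3 checks that the two definitions agree.

An open set is *strictly φ-convex* if it carries a strict function with compact sublevel sets. A submanifold is *φ-free* if none of its tangent spaces contains a φ-plane.

### The theorems

The paper [HL1] has two principal results. The first is the restriction theorem [HL1, Theorem 1.4], which its introduction singles out as fundamental.

**Theorem A.** *For every φ-submanifold $M$ and every $f\in C^\infty(X)$,*

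$$(\mathcal Hf)|_M=(dd^\phi f)|_M=(\Delta_M f)\,\mathrm{vol}_M. \tag{1}$$

*Hence a psh function is subharmonic on every φ-submanifold. If φ is integrable, the converse holds. All of this remains true without the assumption $d\phi=0$.*

The second is the construction of strictly convex spaces announced in the abstract [HL1, Theorem 6.6].

**Theorem B.** *Let $M$ be a φ-free embedded submanifold, not necessarily compact, of a calibrated manifold. There are an open set $W\supset M$ and a fundamental system $\mathcal F$ of strictly φ-convex neighbourhoods $U\subset W$ of $M$ such that each $U\in\mathcal F$ has the following properties.*

*(a) $M$ is a deformation retract of $U$.*

*(b) For every $f\in\mathrm{PSH}(U)$ and every compact $K\subset U$, some $F\in \mathrm{PSH}(W)$ equals $f$ near $K$. In particular, if $U\subset V\in\mathcal F$, then $\mathrm{PSH}(V)$ is dense in $\mathrm{PSH}(U)$ in the $C^\infty$ topology.*

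*(c) Every compact $K\subset M$ is $\mathrm{PSH}(U)$-convex: for each $x\in U\setminus K$, some $f\in\mathrm{PSH}(U)$ has $f(x)>\sup_K f$.*

The last sentence of Theorem A and the exact extension in Theorem B(b) go beyond the statements in [HL1].

### Previous proofs

The proof of Theorem A in [HL1] combines four facts:

1. the expression of $\mathcal Hf$ as the action of $\operatorname{Hess}f$ on φ;
2. the trace formula $\mathcal Hf(\xi)=\operatorname{tr}_\xi\operatorname{Hess}f$ on φ-planes;
3. the Gauss formula, which compares this trace with $\Delta_Mf$ through the mean curvature;
4. the theorem of [HL0] that calibrated submanifolds are minimal.

The shortest version I know is [HL3, Theorem 3.2]. It takes the trace condition as the definition, assumes minimality, and applies fact 3. Recovering Theorem A from it still requires facts 1, 2 and 4. The extension to Smith immersions in [BIM, §2.3] likewise goes through a second-order chain rule.

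For Theorem B, [HL1] constructs tubes around $M$ by the method of Harvey and Wells [HW]. For parts (b) and (c) it refers to an argument in [HW, p. 302] and to [HL2, Proposition 3.16]. That proposition is obtained in [HL2] as an application of Duval–Sibony duality between psh functions and positive currents.

### What is new

**Theorem A.** We restrict $d^\phi f$ to $M$ *before* differentiating it. The restriction is already intrinsic to $M$, so no curvature term arises and none of facts 1–4 is needed.

The argument is modelled on the Kähler case, where $d^c$ commutes with restriction to complex submanifolds (see [V, §2.2] for the relation between $d^\phi$ and $d^c$). I do not know of an earlier use of it for general calibrations. Its only algebraic input is the first cousin principle ([HL1, Lemma 2.4]; see also [R, Lemma 2.2]), which we prove directly from Cauchy–Schwarz.

**Theorem B.** Parts (b) and (c) follow from the explicit formulas (6) and (7) below. No currents, duality or theory of relative hulls is used. The tubes are those of [HW] and [HL1], and we write out the choice of their radius, which [HL1] leaves to the reader. The cutoff device in (6) is familiar from several complex variables; the point here is that it makes the duality theory unnecessary.

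No result of [HL0]–[HL3] or [HW] is used below. Beyond calculus on manifolds, we need only the tubular neighbourhood theorem, and only for Theorem B.

## 2. Proof of Theorem A

Let $\xi=e_1\wedge\dots\wedge e_p$ be a φ-plane, with the $e_i$ orthonormal. Replacing $e_i$ in $\phi(e_1,\dots,e_p)$ by a variable vector $v$ gives a linear functional of norm at most $1$ that equals $1$ at $e_i$. By the equality case of Cauchy–Schwarz,

$$\phi(e_1,\dots,e_{i-1},v,e_{i+1},\dots,e_p)=\langle v,e_i\rangle. \tag{2}$$

So $\iota_v\phi$ restricts to zero on the plane $\xi$ whenever $v\perp\xi$.

Along a φ-submanifold $M$, the normal part of $\nabla f$ therefore contributes nothing to $(\iota_{\nabla f}\phi)|_M$. The tangential part is the intrinsic gradient $\nabla^Mf$, and $\phi|_M=\mathrm{vol}_M$. Thus

$$(d^\phi f)|_M=\iota_{\nabla^M f}\,\mathrm{vol}_M. \tag{3}$$

Apply $d$, which commutes with restriction. By the definition of divergence,

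$$(dd^\phi f)|_M=\operatorname{div}_M(\nabla^Mf)\,\mathrm{vol}_M=(\Delta_Mf)\,\mathrm{vol}_M .$$

Finally, let $\xi_t$ be the parallel translate of a φ-plane $\xi$ along a curve with velocity $v$ at $t=0$. The function $\phi(\xi_t)\le1$ is maximal at $t=0$, so its derivative there vanishes:

$$(\nabla_v\phi)(\xi)=0. \tag{4}$$

Hence $\mathcal Hf$ and $dd^\phi f$ agree on φ-planes, and (1) follows.

By (1), $\Delta_Mf(x)$ is the value of $\mathcal Hf$ on the oriented tangent plane of $M$ at $x$. So psh functions are subharmonic on $M$. If φ is integrable, every φ-plane is such a tangent plane, which gives the converse. We never used $d\phi=0$. ∎

**Remark 1.** The proof applies where minimality is false. On $\mathbb R^3$ with the hyperbolic metric $e^{2z}(dx^2+dy^2)+dz^2$, take the non-closed form $\phi=e^{2z}dx\wedge dy$. Formula (1) holds on the horospheres $z=\text{const}$, which are φ-submanifolds and are not minimal.

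**Remark 2.** By (4), the operator $dd^\phi$ alone defines the psh functions of every calibration. The correction term introduced in [HL1, Remark 1.3] for non-parallel φ does not affect the definition. For almost Kähler forms this is known from [HL4, Theorem 9.1].

## 3. The Hessian form of the definition

This section identifies $\mathcal H$ with the operator of [HL1, Definition 2.1] and prepares for Theorem B. From now on $d\phi=0$.

Cartan's formula gives $dd^\phi f=\mathcal L_{\nabla f}\phi$, so $\mathcal Hf=(\mathcal L_{\nabla f}-\nabla_{\nabla f})\phi$. Since the connection is torsion free, this reads

$$\mathcal Hf(v_1,\dots,v_p)=\sum_i\phi(v_1,\dots,\nabla_{v_i}\nabla f,\dots,v_p),$$

as in [HL1]. The right side is their Hessian definition. On a φ-plane $\xi=e_1\wedge\dots\wedge e_p$, equation (2) turns it into

$$\mathcal Hf(\xi)=\sum_i\operatorname{Hess}f(e_i,e_i). \tag{5}$$

More generally, summing (2) with $v=Ae_i$, for any endomorphism $A$, proves the trace formula [HL1, Theorem 2.3].

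We will use two elementary facts.

**Composition.** If $u$ is strict and $\psi$ is convex and nondecreasing, then $\psi(u)$ is psh, and it is strict where $\psi'(u)>0$. Indeed, (5) gives

$$\mathcal H(\psi(u))(\xi)=\psi'(u)\,\mathcal Hu(\xi)+\psi''(u)\sum_i du(e_i)^2 .$$

**Perturbation.** The φ-planes over a compact subset of $X$ form a compact set. Hence the set of points where a function is strict is open. Also, if $u$ is strict on a compact set $C$ and $g$ is smooth near $C$, then $u+tg$ is strict on $C$ for all sufficiently small $|t|$.

## 4. Proof of Theorem B

### Step 1. A strict function near $M$

By the tubular neighbourhood theorem [L, Theorem 5.25], the normal exponential map identifies an open neighbourhood of the zero section of the normal bundle $\pi:N\to M$ with an open neighbourhood of $M$ in $X$. Put $\rho(v)=|v|^2$. For a positive continuous function $\delta$ on $M$, let

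$$T_\delta=\{v\in N:\rho(v)<\delta(\pi v)\}.$$

By a partition of unity, every neighbourhood of $M$ contains such a tube.

Along $M$ we have $d\rho=0$, so there the Hessian of $\rho$ can be computed in any coordinates. In bundle coordinates $\rho=\sum v_k^2$. Thus the Hessian is positive semidefinite with kernel $TM$. No φ-plane lies in $TM$, so by (5) the function $\rho$ is strict on $M$, and hence near $M$.

Fix a positive continuous $r$ such that $T_{2r}$ lies in the tubular neighbourhood and $\rho$ is strict on $T_{2r}$. Put $W=T_r$.

Call a smooth function $\varepsilon$ on $M$ *admissible* if

- $0<\varepsilon<r$;
- $\{\varepsilon\ge c\}$ is compact for every $c>0$;
- $\rho-\varepsilon\circ\pi$ is strict on $W$.

Let $\mathcal F$ consist of the tubes $T_\varepsilon$ with $\varepsilon$ admissible.

### Step 2. $\mathcal F$ is a fundamental system

Given a positive continuous $\delta\le\min(r,1)$, we find an admissible $\varepsilon<\delta$. Take a locally finite partition of unity $(\beta_j)_{j\ge1}$ on $M$ with compact supports, padded with zero functions if it is finite. Choose $c_j>0$ so small that

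$$c_j\beta_j<\delta\quad\text{and}\quad \rho-c_j\,\beta_j\circ\pi\ \text{ is strict on }W.$$

For the second condition, apply perturbation on the compact set $\{v:\pi v\in\operatorname{supp}\beta_j,\ \rho(v)\le r(\pi v)\}\subset T_{2r}$. Elsewhere on $W$ the function is locally equal to $\rho$.

Put $\varepsilon=\sum_j2^{-j}c_j\beta_j$. This function is smooth and satisfies $0<\varepsilon<\delta$. Outside the supports of $\beta_1,\dots,\beta_k$ it is at most $2^{-k}$, so the sets $\{\varepsilon\ge c\}$ are compact. Since $\sum_j 2^{-j}=1$, every φ-plane $\xi$ over $W$ satisfies

$$\mathcal H(\rho-\varepsilon\circ\pi)(\xi)=\sum_j2^{-j}\,\mathcal H(\rho-c_j\,\beta_j\circ\pi)(\xi)>0 .$$

So $\varepsilon$ is admissible.

### Step 3. Convexity and (a)

Fix an admissible $\varepsilon$. Put $u=\rho-\varepsilon\circ\pi$ on $W$, and $U=T_\varepsilon=\{u<0\}$.

For $c>0$ the set $\{u\le-c\}$ is compact, because it is closed and bounded in the restriction of $N$ to the compact set $\{\varepsilon\ge c\}$. So $-\log(-u)$ has compact sublevel sets in $U$, and it is strict by composition. Thus $U$ is strictly φ-convex.

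The maps $v\mapsto tv$, for $0\le t\le1$, give a deformation retraction of $U$ onto $M$.

### Step 4. Proof of (b)

Let $f\in\mathrm{PSH}(U)$ and let $K\subset U$ be compact. Choose

- $c>0$ with $K\subset\{u<-c\}$;
- $\chi\in C_c^\infty(U)$ with $\chi\ge0$ and $\chi=1$ near the compact set $\{u\le-c\}$;
- a smooth convex $\theta:\mathbb R\to\mathbb R$ with $\theta=0$ on $(-\infty,0]$ and $\theta'>0$ on $(0,\infty)$.

Extend $\chi f$ by zero to $W$, and for a constant $A>0$ put

$$F=\chi f+A\,\theta(u+c). \tag{6}$$

Then $F=f$ on the neighbourhood $\{u<-c\}$ of $K$.

By composition, $\theta(u+c)$ is psh on $W$ and strict on $\{u>-c\}$, which contains the compact set $C=\operatorname{supp}d\chi$. By perturbation, applied to $F/A$, the function $F$ is strict on $C$ for large $A$. Off $C$, the function $\chi f$ is locally either zero or a nonnegative constant multiple of $f$, so both terms of (6) are psh there. Hence $F\in\mathrm{PSH}(W)$.

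For density, let $K$ run through a compact exhaustion of $U$ and restrict the resulting functions $F$ to $V\subset W$. They are eventually equal to $f$ near each compact subset of $U$.

### Step 5. Proof of (c)

Let $K\subset M$ be compact and let $x\in U\setminus K$. Take $\beta\in C_c^\infty(U\setminus K)$ with $\beta(x)=1$. By perturbation on $\operatorname{supp}\beta$, the function

$$f=\rho+t\beta \tag{7}$$

is strict on $U$ for small $t>0$. It vanishes on $K$, and $f(x)\ge t>0$. ∎
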